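\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\referenza}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cF}{\mathcal F}

\title[Non-Archimedean Inoue surfaces]{Non-existence of non-Archimedean Inoue surfaces in residue characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Inoue surfaces and Oeljeklaus-Toma manifolds do not degenerate to a union of K\"ahler manifolds, and that every smooth proper rigid analytic surface over $\C((t))$ with $b_2=0$ and Kodaira dimension $-\infty$ is a Hopf surface.
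\end{abstract}

\maketitle

\section*{Introduction}

Compact complex surfaces of class VII with $b_2=0$ are of two kinds. Those containing a curve are Hopf surfaces, by K.~Kodaira \cite{Kod}. Those without curves are the surfaces built by M.~Inoue \cite{Ino} from quadratic and cubic units. The latter statement is Bogomolov's theorem \cite{Bog}, proven in full in \cite{LYZ,Tel}.

The classification of smooth proper rigid analytic surfaces was begun by K.~Ueno \cite{Uen}. Hopf surfaces exist in this setting too \cite{Vos}, and they are the standard examples of non-K\"ahler behaviour, see \cite[Proposition 3.7]{Li}. As far as we know, it has remained open whether there are other rigid surfaces of class VII with $b_2=0$, and in particular whether there is one without curves. The complex arguments do not carry over: Inoue's construction needs a dense group of real translations of the half-plane, and \cite{LYZ,Tel} need Hermite-Einstein metrics. In this note we answer the question over $\C((t))$.

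\renewcommand{\referenza}{\ref{thm:hopf}}
\begin{thm*}
Let $X$ be a smooth proper geometrically connected rigid analytic surface over $\C((t))$, with $b_2(X)=0$ and with all plurigenera equal to zero. Then $X$ is a Hopf surface. In particular, it contains a curve.
\end{thm*}

The obstruction to Inoue surfaces is arithmetic, and it is already visible in complex geometry. It also applies to their higher-dimensional generalizations, due to K.~Oeljeklaus and M.~Toma \cite{OT}. In the next statement the total space is not assumed to be K\"ahler.

\renewcommand{\referenza}{\ref{thm:degeneration}}
\begin{thm*}
Consider a semistable degeneration of compact complex manifolds whose central fibre has all its components in Fujiki's class $\mathcal C$. Then the general fibre is neither an Inoue surface nor an Oeljeklaus-Toma manifold.
\end{thm*}

The reason is the following. These manifolds carry a local system defined over a number field, and the number of twisted holomorphic $1$-forms depends on the complex embedding of that field. A limit mixed Hodge structure forces a symmetry among the embeddings, and this symmetry fails. As a corollary, Oeljeklaus-Toma manifolds have no literal counterpart over $\C((t))$, see Corollary \ref{cor:OT}.

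Limit mixed Hodge structures go back to J.~Steenbrink \cite{Ste}, and they were attached to spaces over $\C((t))$ in \cite{SV,AT}. Spreading out a rigid space by a versal deformation of its reduction is an idea of B.~Conrad and O.~Gabber, see \cite[\S13]{BMS}. The last step of the proof of Theorem \ref{thm:hopf} adapts Kodaira's characterization of Hopf surfaces. We do not treat positive residue characteristic, nor the case $b_2>0$.

\section{Inoue surfaces and Oeljeklaus-Toma manifolds}\label{sec:complex}

We recall here the complex manifolds we need, and we count their twisted $1$-forms. Given a Galois covering with group $\Gamma$ and a character $\chi$ of $\Gamma$, we denote by $L_\chi$ the flat line bundle whose sections are the functions $\varphi$ on the covering with $\gamma^*\varphi=\chi(\gamma)\varphi$. If $\chi$ takes values in a number field $E$ and $\tau\colon E\to\C$ is an embedding, we set
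\begin{equation}\label{eq:nu}
\nu(\tau):=h^0(\Omega^1\otimes L_{\tau\chi})+h^0(\Omega^1\otimes L_{\bar\tau\chi}).
\end{equation}

Let $F$ be a number field with real embeddings $\sigma_1,\dots,\sigma_r$ and non-real embeddings $\sigma_{r+1},\bar\sigma_{r+1},\dots,\sigma_n,\bar\sigma_n$, where $0<r<n$. Let $U$ be a group of totally positive units which $u\mapsto(\log\sigma_i(u))_{i\le r}$ embeds as a lattice of $\R^r$, and let $\Lambda\subset F$ be a $U$-stable full lattice. Through $\sigma_1,\dots,\sigma_n$, the group $\Lambda\rtimes U$ acts affinely on $\mathbb H^r\times\C^{n-r}$. The quotient is an \emph{Oeljeklaus-Toma manifold}. The case $r=1$, $n=2$ gives the Inoue surfaces of type $S_M$.

The Inoue surfaces of types $S^\pm$ are quotients of $\mathbb H\times\C$ by groups with generators of the form
\begin{gather*}
g_0(w,z)=(\alpha w,\pm z+c_0),\qquad g_3(w,z)=(w,z+c_3),\\
g_i(w,z)=(w+a_i,\,z+b_iw+c_i),\quad i=1,2,
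\end{gather*}
see \cite{Ino}. Here $\alpha>1$ is a quadratic unit with conjugate $\alpha'=\pm\alpha^{-1}$, and $a_1,a_2$ are real numbers with irrational ratio. The subgroup $\Gamma_0=\langle g_1,g_2,g_3\rangle$ is normal with infinite cyclic quotient, and it acts cocompactly on each level set of $\operatorname{Im}w$.

\begin{prop}\label{prop:forms}
Let $M$ be an Inoue surface or an Oeljeklaus-Toma manifold. Then $H^0(M;\Omega^1)=0$. Moreover, there are a number field $E$ and a character $\chi\colon\pi_1(M)\to E^*$ with torsion-free image such that $\nu$ is not constant.
\end{prop}

\begin{proof}
Let $M$ be an Oeljeklaus-Toma manifold. Holomorphic functions invariant under $\Lambda$ are constant. This is \cite[Lemma 2.4]{OT} for $\Lambda=\cO_F$, and the general case follows since $\Lambda$ contains a multiple of $\cO_F$. So, for a character $\psi$ of $U$, the space $H^0(\Omega^1\otimes L_\psi)$ has as a basis the differentials $dz_j$ with $\sigma_j|_U=\psi$. It is zero for $\psi=1$.

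Take $E=\Q(U)$, and let $\chi$ be the projection onto $U$. The list $\sigma_1,\bar\sigma_1,\dots,\sigma_n,\bar\sigma_n$ contains each non-real embedding of $F$ once and each real one twice. Hence
\begin{equation}\label{eq:count}
\nu(\tau)=[F:E]+\rho(\tau),
\end{equation}
where $\rho(\tau)$ is the number of real embeddings of $F$ extending $\tau$. Clearly $\rho(\sigma_1|_E)>0$. If $\rho(\tau)$ were positive for all $\tau$, the identity $|N_{E/\Q}(u)|=1$ would be a non-trivial linear relation among $\log\sigma_1(u),\dots,\log\sigma_r(u)$, valid on $U$. This contradicts the choice of $U$, so $\rho$ is not constant.

Let now $M$ be of type $S^\pm$. As $b_1=1$, we have $H^0(\Omega^1)=0$. A holomorphic function invariant under $\Gamma_0$ is bounded on each line $\{w\}\times\C$. So it depends on $w$ only, and having the periods $a_1,a_2$ it is constant. Take $E=\Q(\alpha)$, $\chi(g_0)=\alpha$ and $\chi(\Gamma_0)=1$. The form $dw$ shows that $\nu(\mathrm{id})>0$. For the other embedding, let $A\,dw+B\,dz$ be invariant under $\Gamma_0$ and multiplied by $\alpha'$ under $g_0$. Then $B$ is constant and $\pm B=\alpha'B$, so $B=0$. Next $A$ is constant and $\alpha A=\alpha'A$, so $A=0$. Thus $\nu$ vanishes at this embedding.
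\end{proof}

Let $M$ be any compact complex surface with $b_2=0$. It is minimal and non-K\"ahler, so $h^{0,2}=0$ and $b_1=2h^{0,1}-1$. Noether's formula then gives
\begin{equation}\label{eq:invariants}
b_1=h^{0,1}=1,\qquad h^{1,0}=h^{0,2}=0,\qquad \chi(\cO)=\chi(T)=0,
\end{equation}
see \cite{BHPV}. By \cite{Kod,Ino,LYZ,Tel}, the surface $M$ is elliptic, or a Hopf surface, or an Inoue surface. We write $\omega$ for the canonical bundle.

\begin{lem}\label{lem:60}
If a compact complex surface with $b_2=0$ is not an Inoue surface, then $\omega^{60}$ or $\omega^{-60}$ has a non-zero section.
\end{lem}

\begin{proof}
By \cite[Theorem 32]{Kod}, a non-elliptic Hopf surface is the quotient of $\C^2\setminus0$ by a group of transformations
\[
(z_1,z_2)\mapsto(\alpha z_1+\mu z_2^m,\beta z_2),
\]
where either all the $\mu$ vanish or all the elements satisfy $\alpha=\beta^m$. Accordingly, $z_1z_2\,\partial_1\wedge\partial_2$ or $z_2^{m+1}\partial_1\wedge\partial_2$ is invariant.

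In the elliptic case, by \eqref{eq:invariants} the base is $\PP^1$ and
\[
\omega=\pi^*\cO(-2)\otimes\cO\Big(\sum(m_i-1)F_i\Big),
\]
where $m_iF_i$ are the multiple fibres. Set $d_i=60(1-1/m_i)$. If $\sum d_i\ge120$, then either there are at least four multiple fibres, or $(m_i)$ dominates one of $(2,3,6)$, $(2,4,4)$, $(3,3,3)$. In both cases $\sum\lfloor d_i\rfloor\ge120$, and $\omega^{60}$ has a section. Otherwise there are at most two multiple fibres, or $(m_i)$ is $(2,2,m)$, or it is $(2,3,m)$ with $m\le5$. Then $\sum\lceil d_i\rceil\le120$, and $\omega^{-60}$ has a section.
\end{proof}

\section{Degenerations of Inoue surfaces and Oeljeklaus-Toma manifolds}

By a \emph{semistable degeneration} we mean a proper holomorphic map $t\colon\cX\to\Delta$ from a complex manifold to a disc, with connected fibres $M_s$, which is smooth over $\Delta\setminus0$ and whose central fibre $Y=\bigcup Y_i$ is a reduced divisor with simple normal crossings. The inclusion $Y\subset\cX$ is a homotopy equivalence. We write $\Omega^\bullet_{\log}$ for the relative logarithmic de Rham complex. \emph{General} means outside a countable subset of $\Delta$.

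We assume throughout that the $Y_i$ are in class $\mathcal C$, for instance K\"ahler or Moishezon. Then the Hodge decomposition holds on all their intersections.

\begin{prop}\label{prop:limit}
Let $E$ be a number field, and let $\chi\colon\pi_1(Y)\to E^*$ be a character which is trivial on every $\pi_1(Y_i)$.
\begin{enumerate}
\item For general $s$ and all $p,q,\tau$,
\[
h^q(M_s;\Omega^p\otimes L_{\tau\chi})=h^q(Y;\Omega^p_{\log}\otimes L_{\tau\chi}).
\]
Moreover $b_m(M_s)=\dim\mathbb H^m(Y;\Omega^\bullet_{\log})$.
\item For general $s$, the function $\nu$ of $M_s$ is constant.
\item If $H^0(M_s;\Omega^1)=0$ for some $s\ne0$, then every class in $H^1(M_s;\Q)$ comes from a class in $H^1(Y;\Q)$ which vanishes on all the $Y_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Steenbrink's mixed Hodge complex of sheaves on $Y$, see \cite{Ste} and \cite[\S11.2]{PS}. Its rational part is the complex of nearby cycles. Its complex part is filtered quasi-isomorphic to $\Omega^\bullet_{\log}|_Y$ with the filtration by degree. Its weight-graded pieces are sums of shifted Tate twists of the constant sheaves on the intersections of the $Y_i$. The construction is local, and the only global input is the Hodge decomposition on these intersections.

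Let $\mathbb V$ be the local system of $E$-lines with $\mathbb V\otimes_\tau\cO=L_{\tau\chi}$. Tensor Steenbrink's complex over $\Q$ with $\mathbb V$. Since $\mathbb V$ is constant on each $Y_i$, the graded pieces are still sums of constant sheaves. So we obtain a mixed Hodge complex, on which $E$ acts. By \cite[8.1.9]{Del}, the group $H^m(M_s;\mathbb V)$ gets a rational mixed Hodge structure with an action of $E$, and the spectral sequence of the Hodge filtration degenerates at the first page. Taking $\tau$-eigenspaces,
\[
\sum_{p+q=m}h^q(Y;\Omega^p_{\log}\otimes L_{\tau\chi})=\dim_EH^m(M_s;\mathbb V).
\]
For general $s$, each $h^q(M_s;\Omega^p\otimes L_{\tau\chi})$ is at most the corresponding term on the left, by semicontinuity. Their sum is at least the right-hand side, by Fr\"olicher's inequality. This proves (1).

On $H^1(M_s;\mathbb V)$ the filtration $F^0$ is everything and $F^2=0$. So the only Hodge types are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. Let $w_k=\dim_E\operatorname{Gr}^W_k$, and let $a(\tau)$ be the dimension of the $\tau$-eigenspace in type $(1,0)$. Complex conjugation exchanges the $\bar\tau$-eigenspace in type $(1,0)$ with the $\tau$-eigenspace in type $(0,1)$. Hence $a(\tau)+a(\bar\tau)=w_1$. The $\tau$-eigenspace of $F^1$ is $H^0(Y;\Omega^1_{\log}\otimes L_{\tau\chi})$, and it has dimension $a(\tau)+w_2$. By (1) we get
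\[
\nu(\tau)=w_1+2w_2,
\]
which proves (2).

For (3), take $E=\Q$ and $\chi=1$. The assumption gives $F^1=0$, whence $H^1(M_s;\Q)=W_0$. The weight-zero row of Steenbrink's spectral sequence is the cochain complex of the dual complex of $Y$. Therefore $W_0$ is the image of $\ker\big(H^1(Y;\Q)\to\bigoplus H^1(Y_i;\Q)\big)$.
\end{proof}

\begin{thm}\label{thm:degeneration}
Consider a semistable degeneration whose central fibre has all its components in class $\mathcal C$. Then the general fibre is neither an Inoue surface nor an Oeljeklaus-Toma manifold.
\end{thm}

\begin{proof}
There are countably many pairs $(E,\chi)$ as in Proposition \ref{prop:limit}. So a general $s$ satisfies its conclusions for all of them at once. Suppose that $M_s$ is one of the manifolds in the statement, and take $\chi$ from Proposition \ref{prop:forms}.

Let $\Pi$ be the largest torsion-free quotient of $H_1(Y;\Z)$ in which all the $H_1(Y_i;\Z)$ die. By Proposition \ref{prop:limit}(3), the map $H_1(M_s;\Z)/\text{torsion}\to\Pi$ is injective. Since $\overline\Q{}^{\,*}$ is divisible, $\chi$ extends to $\Pi$, with values in a finite extension $E'$ of $E$. Every embedding of $E$ extends to $E'$. So $\nu$ is constant by Proposition \ref{prop:limit}(2), a contradiction.
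\end{proof}

\section{Approximation of rigid spaces by complex manifolds}

Set $R=\C[[t]]$ and $K=\C((t))$, with valuation $v$. Finite extensions of $K$ have the same form, and we replace $K$ by them freely. Let $X$ be a smooth proper geometrically connected rigid space over $K$, and set $b_m(X)=\dim_KH^m_{\mathrm{dR}}(X)$.

After a finite extension, $X$ has a strictly semistable formal model $\fX$ over $R$, by \cite{Tem} and \cite{KKMS}. Its special fibre $Y$ is connected and proper \cite{Lut90}, so the components of $Y$ are Moishezon. We write $\fX_N$ for the reduction modulo $t^{N+1}$. It is a proper scheme, and by GAGA we also regard it as a compact complex space.

\begin{lem}\label{lem:approx}
For every $N\ge0$ there is a semistable degeneration $\cX^N\to\Delta$ whose reduction modulo $t^{N+2}$ is isomorphic to $\fX_{N+1}$. The isomorphism identifies the complexes $\Omega^\bullet_{\log}$ and the line bundles $\cO(Y_i)$ modulo $t^{N+1}$.
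\end{lem}

\begin{proof}
The compact complex space $Y$ has a versal deformation over an analytic germ $S$, by \cite{Gra}. The formal deformation $(\fX_N)_N$ is induced by a formal arc in $S$. By \cite{Art}, this arc agrees modulo $t^{N+2}$ with a convergent one. Let $\cX^N$ be the family induced by the latter. At points of $Y$ the embedding dimension is determined modulo $t^2$. Hence $\cX^N$ is smooth along $Y$, and it is semistable after shrinking the disc.

Locally, let $x_i$ and $x_i'$ be equations of the $Y_i$ in $\fX$ and in $\cX^N$, each system having product $t$. Modulo $t^{N+2}$ we have $x_i'=u_ix_i$ with units $u_i$. The annihilator of $x_i$ there lies in $(t^{N+1})$. So the $u_i$ are unique modulo $t^{N+1}$, and their product is $1$ modulo $t^{N+1}$. They give the required identifications.
\end{proof}

We denote by $M^N_s$ the fibres of $\cX^N$. A covering of $Y$ which splits over each component is Zariski locally trivial. It extends to $\fX$ and to $\cX^N$, and so do the bundles $L_\psi$ attached to its complex characters.

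\begin{lem}\label{lem:semicont}
Let $\cF$ be one of $\Omega^p_{\log}\otimes L_\psi$, a power of the relative canonical bundle, the dual of $\Omega^1_{\log}$, or the complex $\Omega^\bullet_{\log}$. For $N$ large and $s$ general,
\[
h^q(M^N_s;\cF)\le h^q(X;\cF)\le h^q(Y;\cF|_Y),
\]
and the three Euler characteristics coincide.
\end{lem}

\begin{proof}
The cohomology of $\cF$ on $\fX$ is computed, compatibly with base change, by a bounded complex $P$ of finite free $R$-modules whose differentials vanish modulo $t$. This gives the second inequality. In the same way $\cX^N$ gives a complex $P^N$ over $\C\{t\}$.

By Lemma \ref{lem:approx}, the reductions of $P$ and $P^N$ modulo $t^{N+1}$ are quasi-isomorphic. Both are minimal, so they are isomorphic. Once $N$ exceeds the valuations of the non-zero elementary divisors of the differentials of $P$, the differentials of $P^N$ have rank at least as large as those of $P$. This gives the first inequality. The Euler characteristics depend only on the ranks of the terms.
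\end{proof}

Together with Proposition \ref{prop:limit}(1), the lemma shows that $X$ and $M^N_s$ have the same Betti numbers and the same Hodge numbers. This includes the Hodge numbers twisted by algebraic characters.

On an Oeljeklaus-Toma manifold one has $\Omega^1\simeq\bigoplus_{j\le n}L_{\sigma_j}^{-1}$. No rigid space over $K$ has this structure.

\begin{cor}\label{cor:OT}
Let $F$ and $U$ be as in Section \ref{sec:complex}. No smooth proper rigid space $X$ over $K$ has a geometrically connected topological covering with group $U$ such that $\Omega^1_X\simeq\bigoplus_{j\le n}L_{\sigma_j}^{-1}$.
\end{cor}

\begin{proof}
The Berkovich space of $X$ retracts onto the dual complex of $Y$ \cite{Ber}. So the covering comes from a connected covering $\tilde Y\to Y$ which splits over the components. Let $\psi\colon U\to\C^*$ be a character such that $L_\psi$ has a non-zero section on $X$. After multiplication by a power of $t$, the section gives a non-zero function on $\tilde Y$. This function is constant, because the components of $\tilde Y$ are proper and reduced. Hence $\psi=1$.

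It follows that $h^0(X;\Omega^1\otimes L_\psi)$ is the number of indices $j$ with $\sigma_j|_U=\psi$. So the function $\nu$ of $X$ is given by \eqref{eq:count}, and it is not constant. This contradicts Proposition \ref{prop:limit}(2).
\end{proof}

\section{Rigid surfaces of class VII with $b_2=0$}

A \emph{primary Hopf surface} over $K$ is the quotient of the analytic space $\A^2\setminus0$ by the group generated by
\begin{equation}\label{eq:hopf}
\gamma(z_1,z_2)=(\alpha z_1+\mu z_2^m,\beta z_2),
\end{equation}
where $v(\alpha),v(\beta)>0$ and $\mu(\alpha-\beta^m)=0$, see \cite{Vos}. We call $X$ a \emph{Hopf surface} if, after a finite extension of $K$, it has a finite \'etale covering which is a primary Hopf surface. A \emph{curve} is a reduced irreducible closed analytic subspace of dimension one. We use Kiehl's theorem on proper direct images \cite{Kie} and Serre duality \cite{Bey} without further mention.

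\begin{thm}\label{thm:hopf}
Let $X$ be a smooth proper geometrically connected rigid analytic surface over $\C((t))$, with $b_2(X)=0$ and with all plurigenera equal to zero. Then $X$ is a Hopf surface. In particular, it contains a curve.
\end{thm}

\begin{proof}
The surfaces $M^N_s$ have $b_2=0$. So \eqref{eq:invariants} holds for them and for $X$. Moreover $h^1(Y;\cO)=1$ and $h^2(Y;\cO)=0$.

By Proposition \ref{prop:limit}(3), there is a primitive class $\varepsilon\in H^1(Y;\Z)$ which vanishes on the components and spans $H^1(M^N_s;\Q)$. It defines connected infinite cyclic coverings $\tilde Y\to Y$ and $\tilde X\to X$, with generator $g$. A further extension of $K$, followed by toroidal blow-ups, only subdivides the dual complex. So $\tilde X$ is compatible with finite extensions, and what follows holds over each of them.

For $\lambda\in K^*$, let $L_\lambda$ be the flat bundle on $X$ with multiplier $\lambda$. We establish three claims, and then we map a covering of $X$ to $\A^2\setminus0$.
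\begin{itemize}
\item[\textbf{(C1)}] $X$ carries a non-zero effective divisor in $|\omega^{-60}|$.
\item[\textbf{(C2)}] Every line bundle on $X$ has a positive power of the form $L_\lambda$.
\item[\textbf{(C3)}] The covering $\tilde X\to X$ does not split over any curve.
\end{itemize}

\begin{proof}[Proof of Claim (C1)]
Take $N$ large and $s$ general. By Theorem \ref{thm:degeneration}, the surface $M^N_s$ is not an Inoue surface. By Lemma \ref{lem:semicont}, the bundle $\omega^{60}$ has no section on it. So $\omega^{-60}$ has one, by Lemma \ref{lem:60}. Applying Lemma \ref{lem:semicont} again, we get a non-zero section of $\omega^{-60}$ on $X$. It vanishes somewhere, since $h^0(X;\omega^{60})=0$.
\end{proof}

\begin{proof}[Proof of Claim (C2)]
We use the exponential sequence, as is done for Oeljeklaus-Toma manifolds in \cite{APV}. Since $\fX$ is regular, every line bundle on $X$ extends to $\fX$, see \cite[Lemma 2.1]{HL}.

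First, let $\mathcal L$ be a line bundle on $\fX$ with $c_1(\mathcal L|_Y)=0$ in $H^2(Y;\Z)$. Functions on $\tilde Y$ are constant, so the image of $\varepsilon$ in $H^1(Y;\cO)$ is not zero, and it spans this space. As $H^2(Y;\cO)=0$, base change and Nakayama's lemma show that $\varepsilon$ generates the module $H^1(\fX_N;\cO)$. By the exponential sequence, $\mathcal L|_{\fX_N}$ is flat, with a multiplier $u_N\in(R/t^{N+1})^*$.

The functions on the covering of $\fX_N$ are the elements of $R/t^{N+1}$. So $u_N$ is unique, and the isomorphisms can be chosen compatibly. Thus $\mathcal L$ restricts to $L_u$ on $X$, with $u=\lim u_N\in R^*$.

Next, choose an integer-valued function $h$ on the components of $\tilde Y$ with $h(gZ)=h(Z)+1$, and set $D=\sum h(Z)Z$. The map $\varphi\mapsto t^{-1}g^*\varphi$ preserves $\cO(-D)$. So this bundle descends to a line bundle $\mathcal H$ on $\fX$ extending $L_t$. The same construction applies on $\cX=\cX^N$, and it gives the same bundle on $Y$.

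Set $\cX^*=\cX\setminus Y$. The kernel of the restriction
\[
H^2(Y;\Q)=H^2(\cX;\Q)\longrightarrow H^2(\cX^*;\Q)
\]
is spanned by the classes of the $Y_i$. The fibre has $H^2=0$ and $H^1=\Q\varepsilon$. So the Wang sequence shows that $H^2(\cX^*;\Q)$ is spanned by $\varepsilon\cup[dt/2\pi it]$, which is $\pm c_1(\mathcal H)|_{\cX^*}$. Hence $H^2(Y;\Q)$ is spanned by $c_1(\mathcal H)$ and the $c_1(\cO(Y_i))$.

Therefore any line bundle on $\fX$ has a positive power which, after twisting by these bundles, has $c_1=0$ on $Y$. The $\cO(Y_i)$ are trivial on $X$, and the claim follows.
\end{proof}

We draw some consequences of (C2). If $L^k\simeq L_\lambda$, then $L$ inherits a flat connection $\nabla$, which is unique because $H^0(X;\Omega^1)=0$. We set $\deg L=v(\lambda)/k$. This is well defined: a trivialization $\varphi$ of $L_\lambda$ has $d\varphi/\varphi\in H^0(X;\Omega^1)=0$, which forces $\lambda=1$.

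If $v(\lambda)=0$, a non-zero section of $L_\lambda$ can be scaled so as to reduce to a non-zero constant on $\tilde Y$. So it has no zeros. Thus non-zero effective divisors have non-zero degree. Taking positive combinations, we see that these degrees all have the same sign. We choose $g$ so that they are positive. By (C1), we have $\deg\omega<0$.

For $\cF=\cO$ or $\cF=T$, the number $\chi(\cF\otimes L_\lambda)$ does not depend on $\lambda$, since $\mathbb G_m$ is connected. The function $k\mapsto\chi(\cF\otimes L^k)$ is a polynomial, as one sees on $Y$. By (C2) it is constant, and so
\begin{equation}\label{eq:chi}
\chi(L)=\chi(T\otimes L)=0\qquad\text{for every line bundle }L.
\end{equation}
From \eqref{eq:chi} and the Koszul complex we obtain the following facts.
\begin{enumerate}
\item[(a)] Distinct curves are disjoint.
\item[(b)] Every curve $C$ has $\chi(\cO_C)=0$, and every line bundle on $X$ restricts to a bundle of degree zero on $C$.
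\item[(c)] A section of $\Omega^1\otimes L$ with finitely many zeros has none.
\end{enumerate}

For a curve $C$, let $z_C$ be the tautological section of $\cO(C)$, and set $\theta_C=\nabla z_C/z_C$. This is a meromorphic $1$-form whose only pole is a simple one along $C$, with residue $1$. There are now two possibilities.

Suppose that $X$ has a non-constant meromorphic function, possibly after a finite extension. By (a), it has no points of indeterminacy. Its Stein factorization is a fibration $\pi\colon X\to\PP^1$, the base being rational since $h^{1,0}=0$. Again by (a), the curves of $X$ are exactly the supports of the fibres.

Suppose instead that there is no such function. Then any three meromorphic $1$-forms are linearly dependent over $K$. Looking at the residues of the $\theta_C$, we see that there are at most two curves. We extend $K$ so that they are geometrically irreducible.

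\begin{proof}[Proof of Claim (C3)]
In both cases, only countably many line bundles have a non-zero section. Let $C$ be a curve. For $\lambda$ outside a countable set, the bundles $L_\lambda$ and $L_\lambda(-C)$ and their Serre duals have no sections. By \eqref{eq:chi} they have no cohomology at all, so $H^0(C;L_\lambda|_C)=0$. If the covering split over $C$, the bundle $L_\lambda|_C$ would be trivial.
\end{proof}

We will mostly use (C3) in the following form.
\begin{enumerate}
\item[(d)] If $\deg L\ne0$, then no non-zero section of $L|_C$ is horizontal on the smooth locus of $C$.
\end{enumerate}
Indeed, by (C3) a connected component of the preimage of $C$ is stable under some $g^e$ with $e>0$. A power of a horizontal section would be a function on that component with zero differential, hence of constant non-zero absolute value. But $g^e$ multiplies it by $\lambda^e$, where $v(\lambda)\ne0$.

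We now construct, in each case, two sections $z_1,z_2$ without common zeros such that $\nabla z_1\wedge\nabla z_2$ vanishes nowhere.

\smallskip
\emph{Case 1: there is a fibration $\pi$.} Extend $K$ so that the multiple fibres $m_iF_i$ lie over rational points. Choose a coordinate $u$ on $\PP^1$ such that the fibres $F_0$ and $F_\infty$ are smooth. Then $\theta_{F_0}-\theta_{F_\infty}=\pi^*(du/u)$. By (d), each of the forms $\theta_{F_0}$ and $\theta_{F_\infty}$ restricts non-trivially to every curve other than its pole. Hence
\[
\operatorname{div}(\theta_{F_0}\wedge\theta_{F_\infty})=-F_0-F_\infty+\sum(m_i-1)F_i.
\]
Since $\deg\omega<0$, we get $\sum(1-1/m_i)<2$.

If there are at most two multiple fibres, set $X'=X$ and $\pi'=\pi$. Let $C_1,C_2$ be the supports of two distinct fibres which include the multiple ones.

Otherwise there are three multiple fibres, and there is a Galois covering $\PP^1\to\PP^1$ branched exactly at the three corresponding points, with indices $m_i$. Let $\pi'\colon X'\to\PP^1$ be the normalized pull-back of $\pi$. By Abhyankar's lemma and purity, $X'\to X$ is finite \'etale. Let $C_1,C_2$ be two distinct smooth fibres of $\pi'$ over rational points. A power of $\pi'^*\cO(1)$ comes from $X$, so this bundle has a flat connection and a positive degree.

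In either situation $\omega_{X'}(C_1+C_2)$ is trivial, by the formula above and Hurwitz's formula. Let $z_i$ be the tautological section of $\cO(C_i)$. A non-trivial combination of the forms $\nabla z_i/z_i$ is the pull-back of a non-zero form on $\PP^1$. Take a smooth fibre of $\pi'$, other than $C_1$ and $C_2$, which maps isomorphically onto a fibre of $\pi$. The argument for (d) shows that $\nabla z_2/z_2$ restricts non-trivially to it. So $\nabla z_1\wedge\nabla z_2$ is a non-zero section of a trivial bundle, and it vanishes nowhere.

\smallskip
\emph{Case 2: there are exactly two curves $C_1,C_2$.} Set $X'=X$ and $z_i=z_{C_i}$. By (a) and (d), the form $\theta_{C_1}\wedge\theta_{C_2}$ has a pole of order exactly one along each $C_i$. There is no other curve along which it could vanish. So $\nabla z_1\wedge\nabla z_2$ vanishes nowhere.

\smallskip
\emph{Case 3: there is exactly one curve $C$.} By (C1), this is the last case. Set $X'=X$ and $z_2=z_C$. The section $\nabla z_2$ is not identically zero along $C$, so it has finitely many zeros. By (c) it has none, and $C$ is smooth. By (b) it has genus one.

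By (C3), after a finite extension $C$ is a Tate curve $\mathbb G_m/q^\Z$ with $v(q)>0$, see \cite[\S5.1]{FP}. For $\lambda=q^k$, a monomial on $\mathbb G_m$ gives a section of $L_\lambda|_C$. So $L_\lambda$ or $L_\lambda(-C)$ has non-zero cohomology. For $k$ large, their Serre duals have negative degree, so both bundles have $H^2=0$. By \eqref{eq:chi}, one of them has a section. Thus $L_\lambda\simeq\cO(jC)$ for some $j>0$, and $H^0(C;\cO_C(jC))\ne0$.

For every $i\ge0$ we have $h^0(\cO(iC))=1$ and $h^2(\cO(iC))=0$, whence $h^1(\cO(iC))=1$. So in the exact sequence
\[
0\to H^0(C;\cO_C(jC))\to H^1(\cO((j-1)C))\to H^1(\cO(jC))
\]
the last map is zero. In particular, the class $\varepsilon\in H^1(X;\cO)$ dies in $H^1(\cO(jC))$. This means that there is a meromorphic function $\varphi$ on $\tilde X$, with poles only over $C$, such that
\[
g^*\varphi=\varphi+1.
\]
It does have poles, since otherwise $d\varphi\in H^0(X;\Omega^1)=0$. Let $m\ge1$ be their order, and set $z_1=\varphi z_2^m$. This is a section of $\cO(mC)$ over $\tilde X$.

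Over $C$ the section $z_1$ is invariant under $g$, so it descends to a non-zero section of $\cO_C(mC)$. By (b) this section has no zeros, and by (d) it is not horizontal. Now
\[
\nabla z_1\wedge\nabla z_2=z_2^m\,d\varphi\wedge\nabla z_2
\]
descends to a section of $\omega((m+1)C)$ on $X$, which is not identically zero along $C$. As $C$ is the only curve, this section vanishes nowhere.

\smallskip
\emph{Conclusion.} After a finite extension of $K$, each of the line bundles just used is the product of some $L_\lambda$ with $v(\lambda)>0$ and a torsion bundle. Replace $X'$ by a geometrically connected finite \'etale covering which trivializes these torsion bundles together with their connections. Then $z_1,z_2$ become functions on $\tilde X':=\tilde X\times_XX'$, and they define an \'etale map
\[
(z_1,z_2)\colon\tilde X'\to\A^2\setminus0.
\]
It intertwines $g$ with a map $\gamma$ as in \eqref{eq:hopf}. In Cases 1 and 2 the map $\gamma$ is diagonal, and in Case 3 it has $\alpha=\mu=\beta^m$.

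We obtain an \'etale map $X'\to(\A^2\setminus0)/\gamma^\Z$, which is finite because $X'$ is proper. Hence $\tilde X'\to\A^2\setminus0$ is finite \'etale. By the Riemann existence theorem \cite{Lut93} this covering is algebraic, so it splits after a finite extension of $K$. Therefore $X'\simeq(\A^2\setminus0)/\gamma^{k\Z}$ for some $k\ge1$, and this is a primary Hopf surface.
\end{proof}

\end{document}
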